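\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{An Elementary Proof of the Resilience Dichotomy\\ via Lifts of Valued Constraint Satisfaction Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Semani\v{s}inov\'a, and Lutz proved that, under bag semantics, the resilience problem for a union of incidence-acyclic conjunctive queries or a two-way regular path query is in P or NP-complete. Their proof invokes the algebraic classification of finite-domain valued constraint satisfaction problems (VCSPs). We give a short proof that uses no universal algebra. We show directly that a finite valued structure either expresses a soft form of disequality, in which case it encodes Max-Cut, or has an exact linear programming relaxation once infeasible values are removed. The same argument yields their tractability theorem for infinite valued structures with a canonical pseudo cyclic fractional polymorphism. There, the only deep result we need is the Bulatov--Zhuk theorem, which is a special case of the statement.
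\end{abstract}

\section{Introduction}

Suppose that a Boolean query $\mu$ holds in a database $\bA$. How many facts must be deleted to make it false? The answer is the \emph{resilience} of $\bA$, and each fixed $\mu$ poses the problem of comparing it with a given threshold. We work with \emph{bag databases}, in which facts have multiplicities. Some relations may be \emph{exogenous}, that is, protected from deletion.

Bodirsky, Semani\v{s}inov\'a, and Lutz~\cite{BSL} translated these problems into \emph{valued constraint satisfaction problems (VCSPs)}. They obtained a decidable P versus NP-complete dichotomy for unions of incidence-acyclic conjunctive queries and for two-way regular path queries. The difficulty of this theorem lies in the finite-domain VCSP dichotomy. They assemble it from a Galois correspondence~\cite{FZ}, the algebraic theory of VCSPs~\cite{KO}, the cyclic term theorem~\cite{BK}, the theorem of Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR}, and the CSP dichotomy~\cite{Bulatov,Zhuk}. Further results supply finite duals~\cite{NT} and decidability~\cite{Kolmogorov}.

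In this article we prove the full resilience dichotomy (Theorem~\ref{thm:main}) without any of these results. We use only textbook facts: Max-Cut is NP-hard~\cite{GJS}, and linear programming and Horn satisfiability are in P. The two cases are separated by the expressibility of a \emph{soft disequality}. This is a symmetric binary cost function for which equal arguments are allowed but never optimal. A minimal soft disequality satisfies a linear identity that leads straight to Max-Cut. If there is none, we view a solution of the linear programming relaxation as an assignment to $N$ interwoven copies of the instance. An induction on $N$ shows that the copies can be made to agree at no extra cost.

We also reprove the general tractability theorem of~\cite[Section~7]{BSL}, which concerns infinite valued structures with a canonical pseudo cyclic fractional polymorphism (Theorem~\ref{thm:canonical}). It contains the tractability half of the CSP dichotomy as a special case, and that is the one result we cite for it. The hardness criterion for infinite structures in~\cite{BSL} is not needed, and we do not revisit it.

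\paragraph{Related Work.}
Resilience was introduced in~\cite{FGIM} and studied for bag databases in~\cite{MG}. A dichotomy for all unions of conjunctive digraph queries was recently obtained in~\cite{BS}.

The work closest to ours is by Thapper and \v{Z}ivn\'y~\cite{TZ} and by Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR}. The former show that finite-valued VCSPs either encode Max-Cut or are solved by linear programming. This covers resilience without exogenous relations, and soft disequalities relax their condition (MC). The latter allow infinite costs, and the algorithm we use is theirs. The induction that leaves out one of $N$ copies and averages the others goes back to~\cite{KTZ}, and making two copies agree at a time follows~\cite{KKR}. In these articles the induction constructs symmetric fractional polymorphisms, with the help of graphs or Markov chains on generalized operations and of linear programming duality. Our contribution is to run it on a single instance, where one extremal choice replaces this machinery, and to pair it with a direct hardness proof and a short argument about closed walks.

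The description of fractional solutions by lifts, or graph covers, is known from message passing; see~\cite{RT}. Our duals are the usual ones for monadic Datalog~\cite{FV}, and the passage from infinite to finite domains is that of Bodirsky and Mottet~\cite{BM}, also used in~\cite{BSL}.

\paragraph{Outline.}
After the preliminaries (Section~\ref{sect:prelims}) and two standard reductions (Section~\ref{sect:expr}), we prove hardness (Section~\ref{sect:hard}) and tractability (Section~\ref{sect:lifts}) for finite valued structures. Section~\ref{sect:canonical} treats infinite structures. Section~\ref{sect:resilience}, which does not depend on it, proves the resilience dichotomy. Section~\ref{sect:concl} states an open question.

\section{Preliminaries}\label{sect:prelims}

We write $[n]$ for $\{1,\dots,n\}$. All reductions run in polynomial time.

\subsection{Valued Structures}

A \emph{valued relation} over a set $D$ is a function $R\colon D^k\to\Q\cup\{\infty\}$. The set of tuples on which it is finite is $\Feas(R)$, and the set of those among them on which it is least is $\Opt(R)$. An ordinary, or \emph{crisp}, relation is identified with the function that is $0$ on it and $\infty$ elsewhere. When scaling valued relations we put $0\cdot\infty=\infty$, so that $0\cdot R=\Feas(R)$.

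A \emph{valued structure} $\Gamma$ is a non-empty domain $D$ with finitely many valued relations. These always include crisp equality and the empty unary relation. In Sections~\ref{sect:expr}--\ref{sect:lifts} the domain is finite.

\subsection{Valued Constraint Satisfaction}

An \emph{instance} over $\Gamma$ is a finite sum $\phi$ of \emph{atoms} $R(v_1,\dots,v_k)$, where $R$ is a relation of $\Gamma$ and the $v_i$ are variables. Atoms and variables may repeat. An \emph{assignment} $s$ maps the variables to $D$; it is \emph{feasible} if $\phi(s)<\infty$. The \emph{cost} of $\phi$ is the least value of $\phi(s)$, and feasible assignments attaining it are \emph{optimal}. The problem $\VCSP(\Gamma)$ asks, given $\phi$ and $t\in\Q$, whether the cost is at most $t$.

We use the following observation about functions $R,S$ from a finite set to $\Q\cup\{\infty\}$.
\begin{quote}
(P) If $S$ is finite somewhere on $\Opt(R)$ and $\varepsilon>0$ is small enough, then $\Opt(R+\varepsilon S)$ is the set of minimizers of $S$ on $\Opt(R)$.
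\end{quote}

\section{Expressive Power}\label{sect:expr}

We say that $\Gamma$ \emph{expresses} $R$, and write $R\in\langle\Gamma\rangle$, if
\[
R(\bar x)=r+\min_{\bar z}\sum_i w_i\,\phi_i(\bar x,\bar z)
\]
for finitely many atoms $\phi_i$ over $\Gamma$, weights $w_i\in\Q_{\ge0}$, and $r\in\Q$. The set $\langle\Gamma\rangle$ is closed under this construction, and in particular under $\Feas$. The next two lemmas are known; see~\cite{CCJK,FZ} for the first and the rigid cores of~\cite{KO} for the second.

\begin{lemma}\label{lem:expr}
If $R\in\langle\Gamma\rangle$, then the VCSPs of the expansions $(\Gamma,R)$ and $(\Gamma,\Opt(R))$ reduce to $\VCSP(\Gamma)$.
\end{lemma}

\begin{proof}
Shifting a relation, or scaling all relations by the same positive number, only changes thresholds. So we may assume that the finite values of $\Gamma$ are integers in $[0,W]$, and we may round thresholds down to integers.

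Replace each $R$-atom by its definition, with fresh variables, and clear denominators. The question becomes whether $\phi+0\cdot\theta\le t$ is solvable, for instances $\phi,\theta$ over $\Gamma$. If $\theta$ has $n$ atoms and $M=nW+1$, this inequality is equivalent to $M\phi+\theta\le Mt+M-1$.

For $\Opt(R)$ we may now assume that $R$ belongs to $\Gamma$ and has minimum $0$; the case $R\equiv\infty$ is trivial. Let $\theta$ be the sum of the $\Opt(R)$-atoms of an instance, with $R$ in place of $\Opt(R)$. Let $\phi$ be the sum of the other $n$ atoms. The instance has value at most $t$ exactly when $\phi+(nW+1)\theta\le\min(t,nW)$.
\end{proof}

For $C\subseteq D$, let $\Gamma_C$ be the expansion of $\Gamma$ by the crisp singletons $\{c\}$ with $c\in C$. We call an atom $\{c\}(x)$ a \emph{pin}.

\begin{lemma}\label{lem:constants}
There is a non-empty $C\subseteq D$ such that the restriction $\Delta$ of $\Gamma_C$ to $C$ has the following properties.
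\begin{enumerate}
\item $\VCSP(\Delta)$ reduces to $\VCSP(\Gamma)$.
\item The restriction to $C$ of any $R\in\langle\Gamma\rangle$ lies in $\langle\Delta\rangle$ and has the same minimum as $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C$ maximal such that $\VCSP(\Gamma_C)$ reduces to $\VCSP(\Gamma)$. We claim that $C$ meets every non-empty set $Y=\Opt(u)$ with $u\in\langle\Gamma_C\rangle$ unary. We may take $Y$ minimal among such sets. By (P), every unary $g\in\langle\Gamma_C\rangle$ is then constant on $Y$.

Let $c\in Y$. In an instance over $\Gamma_{C\cup\{c\}}$, replace every pin $\{c\}(x)$ by $x=z$, using a single new variable $z$. The least value of the result, as a function of $z$, is some $g\in\langle\Gamma_C\rangle$, and the original cost is $g(c)$. Since $g$ is constant on $Y$, adding the atom $Y(z)$ gives an instance of cost $g(c)$. Lemma~\ref{lem:expr} and maximality now give $c\in C$, proving the claim.

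By the claim, any variable of a weighted sum of atoms over $\Gamma_C$ can be pinned to an element of $C$ without changing the minimum. Repeating this, we see that the minimum is attained on $C$. This gives~(1). Applied to a definition of $R$, with and without pins on its free variables, it gives~(2).
\end{proof}

\section{Hardness from Soft Disequalities}\label{sect:hard}

\begin{definition}
A binary valued relation $h$ is \emph{reflexive} if $h(a,b)<\infty$ implies $h(a,a)<\infty$ and $h(b,b)<\infty$. It is a \emph{soft disequality} if it is reflexive and symmetric, and $\Opt(h)$ is non-empty and contains no \emph{loop} $(a,a)$.
\end{definition}

The basic example is the Max-Cut function on $\{0,1\}$, with value $1$ on equal arguments and $0$ on distinct ones.

\begin{theorem}\label{thm:hard}
If $\Gamma$ expresses a soft disequality, then $\VCSP(\Gamma)$ is NP-hard.
\end{theorem}

\begin{proof}
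By Lemma~\ref{lem:constants} we may assume that $\Gamma$ contains all singletons. Choose a soft disequality $h\in\langle\Gamma\rangle$ for which $E=\Opt(h)$ is inclusion-minimal, and shift it to have minimum $0$. Let $X$ be the set of non-isolated vertices of the graph $E$.

For every unary $u\in\langle\Gamma\rangle$, the function $u(x)+u(y)$ is constant on $E$. Indeed, suppose that it is finite somewhere on $E$. By (P), $h(x,y)+\varepsilon(u(x)+u(y))$ is a soft disequality whose optimal pairs are the minimizers of $u(x)+u(y)$ on $E$. By minimality these are all of $E$.

Take $u=h(a,\cdot)$ with $a\in X$. On an edge at $a$ the sum is $h(a,a)$, which is finite by reflexivity. Hence
\begin{equation}\label{eq:key}
h(a,x)+h(a,y)=h(a,a)\qquad\text{for all }a\in X\text{ and }(x,y)\in E.
\end{equation}
So $h$ is finite on $X^2$, and $h(a,\cdot)$ takes the same value on all neighbours of any given vertex. Taking $u(x)=h(x,x)$ shows that $h(x,x)+h(y,y)$ has a constant value $\delta$ on $E$, with $0<\delta<\infty$.

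Write $x'$ for a neighbour of $x$, and define for $x,y\in X$
\[
d(x,y)=h(x,y')+h(x',y),\qquad e(x,y)=h(x,y)+h(x',y').
\]
The choice of neighbours does not matter. Extended by $\infty$ outside $X^2$, both functions are expressible in $(\Gamma,E)$. They have three properties.
\begin{enumerate}
\item[(i)] $d(x,y)+e(x,y)=h(x,x)+h(x',x')=\delta$, by~\eqref{eq:key}.
\item[(ii)] $d$ is symmetric and non-negative, with $d(x,x)=0$ and $d(x,x')=\delta$.
\item[(iii)] If $d(x,y)=0$, then $d(\cdot,x)=d(\cdot,y)$. For $h(x,y')=0$, so $y'$ is a common neighbour of $x$ and $y$. We may therefore take $x'=y'$, and we have $h(z',x)=h(z',y)$ for all $z\in X$.
\end{enumerate}

Let $\eta=d(a,b)$ be the least positive value of $d$. Put $A=\{x\mid d(a,x)=0\}$ and $B=\{x\mid d(b,x)=0\}$. By (iii), $d$ equals $0$ on $A^2\cup B^2$ and $\eta$ on $A\times B$. The function $d(a,x)+d(b,x)$ equals $\eta$ on $A\cup B$ and is at least $2\eta$ elsewhere, so its set of minimizers is $A\cup B$. By Lemma~\ref{lem:expr} we may thus restrict variables to $A\cup B$ and use $e$ in instances.

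By (i), $e$ equals $\delta$ within $A$ and within $B$, and $\delta-\eta$ across. A graph with edge set $F$ therefore has a cut with at least $t$ edges if and only if $\sum_{xy\in F}e(x,y)$ takes a value at most $\delta|F|-\eta t$ on $A\cup B$. This is a reduction from Max-Cut.
\end{proof}

\begin{proposition}\label{prop:decide}
It is decidable whether a given $\Gamma$ expresses a soft disequality.
\end{proposition}

\begin{proof}
Consider a definition of a soft disequality $h(x,y)$. For each pair in $\Feas(h)$, fix a minimizing assignment that extends it. Identify variables that agree under all these assignments; $x$ and $y$ remain distinct. No value of $h$ can decrease, and the fixed assignments survive, so $h$ is unchanged. At most $|D|^{|D|^2}$ variables remain.

After merging equal atoms, there are only finitely many sets of atoms to try. For each of them, $\Feas(h)$ is independent of the weights. Being a soft disequality is then a Boolean combination of linear inequalities in the weights, whose solvability is decidable.
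\end{proof}

\section{Tractability via Lifts}\label{sect:lifts}

\subsection{Closed Walks}

Let $h$ be reflexive with minimum $0$, and suppose that the digraph $\Opt(h)$ contains a directed cycle. Let $h_n(x,y)$ be the least total $h$-value of a walk with $n$ steps from $x$ to $y$, and put $\gamma_n=\min_x h_n(x,x)$. Then
\begin{equation}\label{eq:bounded}
\text{the sequence }\gamma_1,\gamma_2,\dots\text{ is bounded.}
\end{equation}
Indeed, suppose that the cycle has length $r$ and passes through $a$. Go around it $\lfloor n/r\rfloor$ times and spend the remaining steps on the loop at $a$. This costs at most $r\,h(a,a)<\infty$.

\begin{lemma}\label{lem:loop}
Suppose that $\Gamma$ expresses no soft disequality, and let $h\in\langle\Gamma\rangle$ be reflexive. If $\Opt(h)$ contains a directed cycle, then it contains a loop.
\end{lemma}

\begin{proof}
Shift $h$ to have minimum $0$. The function $h_n(x,y)+h_n(y,x)$ is expressible, reflexive, and symmetric, with minimum $\gamma_{2n}$. As it is not a soft disequality, it attains this minimum on a loop, so $\gamma_{2n}=2\gamma_n$. Hence $\gamma_{2^k}=2^k\gamma_1$, and~\eqref{eq:bounded} forces $\gamma_1=0$.
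\end{proof}

\subsection{The Relaxation}

We now allow instances to use arbitrary relations from $\langle\Gamma\rangle$.

\begin{definition}
Let $\phi$ be an instance of finite cost, and let $D_v$ be the set of values that the variable $v$ takes in feasible assignments. A \emph{fractional assignment} for $\phi$ consists of
\begin{itemize}
\item a probability distribution $p_v$ on $D_v$ for each variable $v$, and
\item for each atom $R(v_1,\dots,v_k)$, a distribution on $\Feas(R)$ with marginals $p_{v_1},\dots,p_{v_k}$.
\end{itemize}
Its \emph{value} is the sum of the expected values of the atoms. It has \emph{denominator} $N$ if all its probabilities are multiples of $1/N$.
\end{definition}

For instances over a fixed $\Gamma$, once the sets $D_v$ are known, minimizing the value is a linear program of polynomial size.

\begin{theorem}\label{thm:lp}
Suppose that $\Gamma$ expresses no soft disequality, and let $\phi$ be an instance over $\langle\Gamma\rangle$ of finite cost. Then the least value of a fractional assignment equals the cost of $\phi$.
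\end{theorem}

\begin{proof}
Fractional assignments with denominator $1$ are just feasible assignments, and the linear program has a rational optimum. So it suffices to show that a fractional assignment $p$ with denominator $N$ has value at least the cost of $\phi$. We use induction on $N$, for all instances simultaneously. Let $N\ge2$. Since $D_v\in\langle\Gamma\rangle$, we may assume that $\phi$ contains the atom $D_v(v)$ for every $v$.

\medskip\noindent\emph{The lift.}
Replace each variable $v$ by a \emph{fibre} of $N$ variables $v^1,\dots,v^N$. A \emph{bundle} is a sum
\[
\sum_{i=1}^N R\big(v_1^{\pi_1(i)},\dots,v_k^{\pi_k(i)}\big)
\]
where $\pi_1,\dots,\pi_k$ are permutations of $[N]$. Let $s_0$ assign each $a\in D$ to exactly $Np_v(a)$ variables of the fibre of $v$. Write the distribution of an atom $R(v_1,\dots,v_k)$ in the same way as a list of $N$ tuples. By the condition on marginals, there are permutations for which $s_0$ gives exactly these tuples to the atoms of the bundle above.

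Let $\psi_0$ be the sum of these bundles, one for each atom of $\phi$. Then $\psi_0(s_0)$ is $N$ times the value of $p$. An assignment that is constant on fibres is the copy of an assignment $s$ of $\phi$, and has value $N\phi(s)$. It therefore suffices to find an optimal assignment of $\psi_0$ that is constant on fibres.

\medskip\noindent\emph{The extremal choice.}
Let $\kappa$ be the cost of $\psi_0$. Consider the instances of cost $\kappa$ that arise from $\psi_0$ by adding any number of
\begin{enumerate}
\item[(a)] equalities $v^i=v^j$ within a fibre, and
\item[(b)] bundles $\sum_i u(v^i)$, where $u\in\langle\Gamma\rangle$ is non-negative and finite on $D_v$.
\end{enumerate}
Among them choose $\psi$ with the fewest optimal assignments, and let $O$ be the set of these assignments. They are also optimal for $\psi_0$. We have the following two facts.
\begin{enumerate}
\item[(F)] Copies of feasible assignments of $\phi$ are feasible for $\psi$. Hence the values of $v^i$ in feasible assignments of $\psi$ are exactly the elements of $D_v$.
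\item[(M)] If a term of type (a) or (b) vanishes on some member of $O$, then it vanishes on all of $O$. Otherwise, adding it would keep the cost and shrink $O$.
\end{enumerate}

\noindent\textbf{Claim 1.} \emph{All variables of a fibre take the same set of values on $O$.}

\smallskip
By symmetry it suffices to show that every value of $v^j$ on $O$ is a value of $v^1$ on $O$. Put
\[
u(a)=\min\{\psi(s)\mid s(v^1)=a\}-\kappa .
\]
Then $u\in\langle\Gamma\rangle$ is non-negative, finite on $D_v$ by (F), and zero exactly at the values of $v^1$ on $O$. Choose $s\in O$ minimizing $T=\sum_{j=2}^N u(s(v^j))$. Since $u(s(v^1))=0$, it is enough by (M) to show that $T=0$.

By (P), for a small rational $\varepsilon>0$ the instance
\[
\chi=\psi+\sum_{j=2}^N\varepsilon u(v^j)
\]
has cost $\kappa+\varepsilon T$. It has the same feasible assignments as $\psi$. We obtain a fractional assignment for $\chi$ with denominator $N-1$ by leaving one copy out:
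\begin{itemize}
\item each variable $w^i$ gets the uniform distribution on the list $(s(w^j))_{j\ne i}$;
\item each atom of a bundle gets the uniform distribution on the list of tuples that $s$ gives to the other $N-1$ atoms of that bundle.
\end{itemize}
The marginals match because, in each position, the atoms of a bundle run through a fibre. The supports are as required by (F). If $w^i=w^j$ is an equality of type (a), then $s(w^i)=s(w^j)$. So $w^i$ and $w^j$ get the same distribution, and the equality gets the corresponding distribution on loops. Finally, the atom $\varepsilon u(v^j)$ gets the distribution of $v^j$.

Each bundle contributes the same total as under $s$, so the atoms of $\psi$ contribute $\kappa$. The induction hypothesis for $\chi$ gives
\[
\kappa+\varepsilon T\;\le\;\kappa+\varepsilon\sum_{j=2}^N\frac{T-u(s(v^j))}{N-1}\;=\;\kappa+\varepsilon T-\frac{\varepsilon T}{N-1}.
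\]
Hence $T=0$, which proves Claim~1.

\medskip\noindent\textbf{Claim 2.} \emph{Every member of $O$ is constant on fibres.}

\smallskip
For $i\neq j$ put $h(a,b)=\min\{\psi(s)\mid s(v^i)=a,\ s(v^j)=b\}$. Then $h\in\langle\Gamma\rangle$ is reflexive by (F), and
\[
\Opt(h)=\{(s(v^i),s(v^j))\mid s\in O\}.
\]
By Claim~1, the head of every arc of this digraph is the tail of an arc. So it contains a directed cycle, and by Lemma~\ref{lem:loop} a loop. Thus $v^i=v^j$ holds for some member of $O$, and by (M) for all of them. This proves Claim~2 and the theorem.
\end{proof}

\section{Tractability via Canonical Fractional Polymorphisms}\label{sect:canonical}

Let $\Gamma$ have a countable domain $D$, and let $\ell\ge2$. A \emph{fractional polymorphism} of arity $\ell$ is a random operation $f\colon D^\ell\to D$, given by a Borel probability measure for the topology of pointwise convergence, such that
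\begin{equation}\label{eq:fpol}
\mathbb E\,R(f(a^1,\dots,a^\ell))\le\frac1\ell\sum_{j=1}^\ell R(a^j)
\end{equation}
for all relations $R$ of $\Gamma$ and all tuples $a^1,\dots,a^\ell$. Here $f$ acts componentwise, and events of probability zero are ignored. A fractional polymorphism is said to have a property of operations if $f$ has it almost surely.

An operation $f$ is \emph{cyclic} if $f(x_1,\dots,x_\ell)=f(x_2,\dots,x_\ell,x_1)$ holds identically, and \emph{idempotent} if $f(x,\dots,x)=x$. We use the following form of the CSP dichotomy theorem.

\begin{theorem}[Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk}]\label{thm:BZ}
If finitely many crisp relations on a finite set are preserved by an idempotent cyclic operation of arity at least two, then satisfiability of conjunctions of atoms over these relations is in P.
\end{theorem}

\subsection{Finite Domains}

The following theorem of~\cite{KKR}, combined there with the then conjectural Theorem~\ref{thm:BZ}, now has a short proof.

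\begin{proposition}\label{prop:cyclic}
If $D$ is finite and $\Gamma$ has a cyclic fractional polymorphism, then $\VCSP(\Gamma)$ is in P.
\end{proposition}

\begin{proof}
By~\eqref{eq:fpol}, every operation of positive probability preserves $\Feas(R)$ for each relation $R$ of $\Gamma$. Applying $f$ to $\ell$ minimizing assignments of a definition shows that~\eqref{eq:fpol} extends to $\langle\Gamma\rangle$.

Suppose that $h\in\langle\Gamma\rangle$ is a soft disequality with minimum $0$. Cut a cheapest closed walk with $\ell n$ steps into $\ell$ walks with $n$ steps, with endpoints $(a_1,a_2),\dots,(a_\ell,a_1)$. A cyclic operation maps these pairs to a loop, so~\eqref{eq:fpol} for $h_n$ gives $\gamma_n\le\gamma_{\ell n}/\ell$. Since $\gamma_1>0$, this contradicts~\eqref{eq:bounded}. So Theorem~\ref{thm:lp} applies.

Fix an operation $f$ of positive probability and let $\alpha(x)=f(x,\dots,x)$. By~\eqref{eq:fpol}, $\alpha$ preserves feasibility and optimality of assignments. Choose $n\ge1$ with $\alpha^{2n}=\alpha^n$, and put $C=\alpha^n(D)$. The map $\alpha^n$ fixes $C$ pointwise. The restriction of $\alpha^{2n-1}\circ f$ to $C$ is an idempotent cyclic operation on $C$. It preserves all singletons and the restrictions of all relations $\Feas(R)$.

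Since $\alpha^n$ moves feasible assignments into $C$, Theorem~\ref{thm:BZ} lets us test feasibility and compute the sets $D_v\cap C$ in polynomial time. Now minimize the value over fractional assignments with each $p_v$ supported on $D_v\cap C$. The result is at least the cost, by Theorem~\ref{thm:lp}. It is at most the cost, because some optimal assignment takes its values in $C$.
\end{proof}

\subsection{Infinite Domains}

A relational structure $\bB$ with finite signature is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if the finite structures that embed into it are the finite models of a universal sentence.

Let $G=\Aut(\bB)$. An operation $f$ is \emph{canonical} with respect to $G$ if the $G$-orbit of $f(a^1,\dots,a^\ell)$ depends only on the orbits of the tuples $a^1,\dots,a^\ell$. It is \emph{pseudo cyclic} if
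\[
e_1(f(x_1,\dots,x_\ell))=e_2(f(x_2,\dots,x_\ell,x_1))
\]
holds identically for some pointwise limits $e_1,e_2$ of members of $G$. In~\cite{BSL} the hypothesis of the next theorem is given in four equivalent forms, of which we use the first.

\begin{theorem}[\cite{BSL}]\label{thm:canonical}
Let $\bB$ be a finitely bounded homogeneous structure on $D$ whose automorphisms preserve the values of all relations of $\Gamma$. If $\Gamma$ has a fractional polymorphism that is canonical and pseudo cyclic with respect to $\Aut(\bB)$, then $\VCSP(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the finite set consisting of the universal sentence that bounds $\bB$ and the axioms saying that $=$ is an equivalence relation compatible with the relations of $\bB$. Choose $m$ at least as large as all arities in $\Gamma$ and $\bB$ and the number of variables in each sentence of $\Sigma$. For an $m$-tuple $a$ and $i\colon[m]\to[m]$, write $a\circ i=(a_{i(1)},\dots,a_{i(m)})$. This operation is also well defined on orbits.

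By homogeneity there are finitely many orbits of $m$-tuples. Let $\Gamma^*$ have these orbits as its domain. For each $i$ it has the crisp graph of the map $O\mapsto O\circ i$. For each $k$-ary relation $R$ of $\Gamma$ it has the unary relation $R^*(O)=R(a_1,\dots,a_k)$, where $a\in O$.

A canonical operation $f$ induces an operation $f^*$ on orbits, which commutes with all maps $O\mapsto O\circ i$. If $f$ is pseudo cyclic, then $f^*$ is cyclic, because $e_1$ and $e_2$ keep every tuple in its orbit. Since $f^*$ is determined by finitely many values of $f$, it is a random operation, and it inherits~\eqref{eq:fpol}. So $\VCSP(\Gamma^*)$ is in P by Proposition~\ref{prop:cyclic}.

Given $\phi$ with variable set $V$, form an instance $\phi^*$ with a variable $y_{\bar v}$ for each $\bar v\in V^m$. Replace each atom $R(v_1,\dots,v_k)$ by $R^*(y_{\bar v})$, for some $\bar v$ that begins with $v_1,\dots,v_k$. Add all constraints $y_{\bar v\circ i}=y_{\bar v}\circ i$. Each assignment of $\phi$ induces an assignment of $\phi^*$ with the same value.

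Conversely, let $s^*$ be feasible for $\phi^*$. Consider an atomic formula in the signature of $\bB$, possibly an equality, with arguments from $V$. Declare it true if it holds at the corresponding positions of $s^*(y_{\bar v})$, where $\bar v$ contains its arguments. The added constraints make this independent of $\bar v$ and of the positions chosen. Any $m$ elements of $V$ now satisfy the same quantifier-free formulas as some $m$-tuple of $\bB$. Hence $\Sigma$ holds, and the quotient of $V$ by the declared equality embeds into $\bB$. By homogeneity, the resulting assignment of $\phi$ induces $s^*$. So $\phi$ and $\phi^*$ have the same cost.
\end{proof}

\section{Application: Resilience}\label{sect:resilience}

Fix a finite relational signature $\tau$ and a set $\sigma\subseteq\tau$ of exogenous symbols. A \emph{bag database} $\bA$ is a finite non-empty $\tau$-structure in which every fact $R(\bar a)$ has a positive multiplicity. Its \emph{resilience} for a query $\mu$ is the least total multiplicity of a set of non-exogenous facts whose deletion makes $\mu$ false, and is $\infty$ if there is no such set. The \emph{resilience problem} asks whether this number is at most a given $t\in\mathbb N$.

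A \emph{conjunctive query} is an existentially quantified conjunction of relational atoms. Its \emph{incidence graph} has the variables and the atoms as vertices, with one edge for each occurrence of a variable in an atom. The query is \emph{incidence-acyclic} if this multigraph is a forest, and a \emph{tree} if the multigraph is also connected.

A \emph{two-way regular path query (2RPQ)} is a regular language over the letters $R$ and $R^-$, for binary $R\in\tau$. It holds if some walk in the database spells one of its words, where $R$ follows a fact forwards and $R^-$ follows it backwards.

The resilience problems of all these queries are in NP, since one can guess the deleted facts. We disregard queries that hold in every database or in none; they are easy to recognize, and their resilience problems are trivial.

A \emph{dual} of $\mu$ is a $\tau$-structure $\bB$ such that a database has a homomorphism to $\bB$ exactly when it falsifies $\mu$. In the valued structure $\Gamma(\bB,\sigma)$, each $R\in\tau$ has value $0$ on $R^{\bB}$. Elsewhere it has value $\infty$ if $R\in\sigma$, and $1$ otherwise.

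\begin{theorem}[\cite{BSL}]\label{thm:main}
Let $\mu$ be a union of incidence-acyclic conjunctive queries or a 2RPQ, and let $\sigma\subseteq\tau$. The resilience problem for $\mu$ with exogenous relations $\sigma$ is in P or NP-complete, and one can decide from $\mu$ and $\sigma$ which case applies.

Moreover, if $\mu$ is a 2RPQ or is equivalent to a union of trees, then it has a finite dual, and for every dual $\bB$ the resilience problem is polynomial-time equivalent to $\VCSP(\Gamma(\bB,\sigma))$.
\end{theorem}

It remains to translate queries into valued structures. We follow the translation of~\cite{BSL}, with explicit duals that make the sets $D_v$ easy to compute.

\subsection{Connectivity}

\begin{lemma}\label{lem:conn}
From a union $\mu$ of incidence-acyclic conjunctive queries one can compute unions of trees $\mu_1,\dots,\mu_k$ with the following property. The resilience problem for $\mu$ is in P if it is in P for every $\mu_i$, and it is NP-hard if it is NP-hard for some $\mu_i$.
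\end{lemma}

\begin{proof}
Each disjunct of $\mu$ is a conjunction of trees. By distributivity, $\mu$ is equivalent to a conjunction $\mu_1\wedge\dots\wedge\mu_k$ of unions of trees. Discard conjuncts until none implies another. This is effective: $\mu_j$ implies $\mu_i$ if and only if every disjunct of $\mu_j$, read as a database, satisfies $\mu_i$. The resilience for $\mu$ is the minimum of the resiliences for the $\mu_i$, which gives the first assertion.

For the second, fix $i$. For each $j\ne i$ choose a database $\bA_j$ that satisfies $\mu_j$ but not $\mu_i$. Let $(\bA,t)$ be an input for $\mu_i$, where we may assume that $t$ is at most the total multiplicity of $\bA$. Add disjoint copies of the $\bA_j$ with all multiplicities $t+1$. Deletions within the budget cannot falsify any $\mu_j$ with $j\neq i$. Since trees are connected, the copies do not affect $\mu_i$. This reduces the problem for $\mu_i$ to that for $\mu$.
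\end{proof}

\subsection{Finite Duals}

\begin{lemma}\label{lem:dual}
If $\bB$ is a dual of $\mu$, then the resilience problem for $\mu$ is polynomial-time equivalent to $\VCSP(\Gamma(\bB,\sigma))$.
\end{lemma}

\begin{proof}
Let $\phi_{\bA}$ be the sum of the facts of $\bA$, with multiplicities. Deleting the facts violated by a feasible assignment $s$ costs $\phi_{\bA}(s)$ and turns $s$ into a homomorphism. Conversely, if a deletion falsifies $\mu$, then what remains has a homomorphism to $\bB$, and this map violates only deleted facts. So the resilience of $\bA$ is the cost of $\phi_{\bA}$. After equalities are eliminated by identifying variables, every instance either contains the empty relation or has the form $\phi_{\bA}$.
\end{proof}

\begin{lemma}\label{lem:horn}
From a union of trees or a 2RPQ $\mu$ one can compute a finite dual $\bB$ such that, for instances over $\Gamma(\bB,\sigma)$, feasibility can be tested and the sets $D_v$ can be computed in polynomial time.
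\end{lemma}

\begin{proof}
We construct a finite set $Q$ of unary \emph{labels} and finitely many \emph{rules} of the form
\[
R(x_1,\dots,x_k)\wedge q_1(x_{i_1})\wedge\dots\wedge q_r(x_{i_r})\to H.
\]
Here $R\in\tau$, the variables $x_1,\dots,x_k$ are distinct, $r\ge0$, and the head $H$ is $\bot$ or some $q(x_j)$. The rules will derive $\bot$ on a database exactly when it satisfies $\mu$.

\emph{Trees.} Root each tree at an atom, and introduce a label $q_\alpha$ for every other atom $\alpha$. Each atom $\alpha$ gives one rule. Its body consists of $\alpha$ and of $q_\beta(z)$ for every child $z$ of $\alpha$ and every child $\beta$ of $z$. Its head is $q_\alpha(y)$ if $y$ is the parent of $\alpha$, and $\bot$ if $\alpha$ is the root. The variables of $\alpha$ are distinct by acyclicity. By induction on height, $q_\alpha(a)$ is derived exactly when $\alpha$ and the atoms below it can be satisfied with $y$ sent to $a$. So $\bot$ is derived exactly when one of the trees holds.

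\emph{2RPQs.} The language does not contain the empty word, since $\mu$ is non-trivial. Take a finite automaton for it without empty transitions, and use its states as labels. A transition from $p$ to $q$ gives the rule $R(x,y)\wedge p(x)\to q(y)$ if it reads $R$, and $R(y,x)\wedge p(x)\to q(y)$ if it reads $R^-$. Omit $p(x)$ if $p$ is initial, and replace the head by $\bot$ if $q$ is final. Derivations follow runs along walks, so $\bot$ is derived exactly when some walk is accepted.

Let the elements of $\bB$ be the subsets of $Q$. Put $(S_1,\dots,S_k)\in R^{\bB}$ if all rules for $R$ hold when each $x_i$ carries exactly the labels in $S_i$. A homomorphism to $\bB$ is a labelling that satisfies all rules, and one exists if and only if $\bot$ is not derived. Hence $\bB$ is a dual.

The feasible assignments of an instance over $\Gamma(\bB,\sigma)$ are the models of a Horn formula in the propositions ``$v$ carries $q$''. Exogenous atoms contribute their rules, equalities contribute implications, the empty relation contributes $\bot$, and the other atoms contribute nothing. To test whether $S\in D_v$, add unit clauses that fix the labels of $v$.
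\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from Lemmas~\ref{lem:dual} and~\ref{lem:horn}. For the dichotomy, Lemma~\ref{lem:conn} lets us assume that $\mu$ is a union of trees or a 2RPQ. Take $\bB$ from Lemma~\ref{lem:horn}. By Lemma~\ref{lem:dual} it suffices to classify $\VCSP(\Gamma)$ for $\Gamma=\Gamma(\bB,\sigma)$.

If $\Gamma$ expresses a soft disequality, the problem is NP-hard by Theorem~\ref{thm:hard}. Otherwise, test feasibility, compute the sets $D_v$, and solve the linear program. By Theorem~\ref{thm:lp} its optimum is the cost. Proposition~\ref{prop:decide} determines which case applies.
\end{proof}

Multiplicities enter the linear program only as coefficients of the objective function. The algorithm therefore remains polynomial when they are written in binary.

\section{Conclusion and Future Work}\label{sect:concl}

For the queries of Theorem~\ref{thm:main}, hardness is always explained by a soft disequality, and tractability by Horn satisfiability followed by linear programming. The shape of the query was used only to obtain a finite dual with Horn constraints. Arbitrary unions of conjunctive queries may have only infinite duals, and a dichotomy for them is conjectured in~\cite{BSL}.

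\begin{question}
Can the extremal argument of Theorem~\ref{thm:lp} be carried out on lifts of databases, without a finite dual, so as to classify resilience for all unions of conjunctive queries?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{BK} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Logical Methods in Computer Science} 8(1), 2012.

\bibitem{BM} M.~Bodirsky and A.~Mottet. Reducts of finitely bounded homogeneous structures, and lifting tractability from finite-domain constraint satisfaction. In \emph{LICS}, 2016.

\bibitem{BS} M.~Bodirsky and \v{Z}.~Semani\v{s}inov\'a. The complexity of resilience for digraph queries. arXiv:2601.05346, 2026.

\bibitem{BSL} M.~Bodirsky, \v{Z}.~Semani\v{s}inov\'a, and C.~Lutz. The complexity of resilience problems via valued constraint satisfaction. arXiv:2309.15654. Conference version in \emph{LICS}, 2024.

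\bibitem{Bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{CCJK} D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence} 170(11), 2006.

\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM Journal on Computing} 28(1), 1998.

\bibitem{FGIM} C.~Freire, W.~Gatterbauer, N.~Immerman, and A.~Meliou. The complexity of resilience and responsibility for self-join-free conjunctive queries. \emph{Proceedings of the VLDB Endowment} 9(3), 2015.

\bibitem{FZ} P.~Fulla and S.~\v{Z}ivn\'y. A Galois connection for weighted (relational) clones of infinite size. \emph{ACM Transactions on Computation Theory} 8(3), 2016.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoretical Computer Science} 1(3), 1976.

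\bibitem{Kolmogorov} V.~Kolmogorov. Testing the complexity of a valued CSP language. In \emph{ICALP}, 2019.

\bibitem{KKR} V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek. The complexity of general-valued CSPs. \emph{SIAM Journal on Computing} 46(3), 2017.

\bibitem{KTZ} V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y. The power of linear programming for general-valued CSPs. \emph{SIAM Journal on Computing} 44(1), 2015.

\bibitem{KO} M.~Kozik and J.~Ochremiak. Algebraic properties of valued constraint satisfaction problem. In \emph{ICALP}, 2015.

\bibitem{MG} N.~Makhija and W.~Gatterbauer. A unified approach for resilience and causal responsibility with integer linear programming (ILP) and LP relaxations. \emph{Proceedings of the ACM on Management of Data} 1(4), 2023.

\bibitem{NT} J.~Ne\v{s}et\v{r}il and C.~Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). \emph{Journal of Combinatorial Theory, Series B} 80(1), 2000.

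\bibitem{RT} N.~Ruozzi and S.~Tatikonda. Message-passing algorithms: reparameterizations and splittings. \emph{IEEE Transactions on Information Theory} 59(9), 2013.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued CSPs. \emph{Journal of the ACM} 63(4), 2016.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM} 67(5), 2020.

\end{thebibliography}

\end{document}
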